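\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Multiplicities, singularities and components of Mustafin degenerations of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\small
A finite set of lattices over a discrete valuation ring defines a degeneration of a flag variety, called a Mustafin degeneration. We determine the flag varieties whose Mustafin degenerations always have reduced special fibre: they are the projective spaces and the varieties of point-hyperplane flags. The answer is the same for normality and for the Cohen-Macaulay property if the residue field has more than two elements. For infinite residue fields we find the largest possible multiplicity of a component. We also show that every multiplicity and every stable birational type over the prime field occurs for a convex set of lattices in a single apartment.

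\normalsize
\vspace*{0.5cm}
\centerline{{\bf MSC} (2020): 14M15, 14D06, 20E42}

\section{Introduction}
In this paper we decide to what extent the basic structure theorem for Mustafin varieties carries over from projective spaces to flag varieties.

Let $V$ be an $n$-dimensional vector space over a discretely valued field $K$, and let $F$ be a variety of flags in $V$. Each lattice $L$ in $V$ gives a smooth model $F(L)$ of $F$. A finite set $\Gamma$ of vertices in the Bruhat-Tits building of $PGL(V)$ therefore gives a model $M(\Gamma)$, the closure of $F$ in the product of the corresponding $F(L)$.

For projective space this construction goes back to Mumford \cite{mum} and Mustafin \cite{mus}, and $M(\Gamma)$ is semistable if $\Gamma$ is convex. Cartwright, H\"abich, Sturmfels and Werner \cite{chsw} proved that for arbitrary $\Gamma$ it is normal and Cohen-Macaulay, and that its special fibre is reduced and has rational components.

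The models for general flag varieties were introduced by H\"abich \cite{hae}. For Grassmannians, reducedness is known for certain configurations. If $\Gamma$ is a simplex, then $M(\Gamma)$ is a local model of a Shimura variety, and reducedness is a theorem of G\"ortz \cite{goe}; see also \cite{gor}. Other convex configurations, which arise from limit linear series, are treated by Helm and Osserman \cite{ho} and by He and Zhang \cite{hz}. To our knowledge it has remained open whether the theorem of \cite{chsw} holds in general, even for convex sets in one apartment.

We show that it holds for exactly one more family. Let $\bd$ be the set of dimensions occurring in the flags. Then
\[\mbox{all } M(\Gamma) \mbox{ have reduced special fibre}\quad\Longleftrightarrow\quad \bd\subset\{1,n-1\}.\]
This remains true if only convex sets $\Gamma$ are allowed. If the residue field has more than two elements, the same types are the only ones for which all $M(\Gamma)$ are normal, and the only ones for which all $M(\Gamma)$ are Cohen-Macaulay.

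The failure of reducedness can be measured exactly. For an infinite residue field, the largest multiplicity of a component of any $M(\Gamma)$ is the largest intersection number of Schubert divisors on $F$. For the Grassmannian $\Gr(d,n)$ this is the number of standard Young tableaux on a $d\times(n-d)$ rectangle.

Our last result says that the components are arbitrary once $n$ is allowed to grow. Given $m\geq 1$ and a geometrically integral variety $Y$ over the prime field, we find a convex set in one apartment such that the degeneration of $\Gr(3,n)$ has a component of multiplicity $m$ which is stably birational to $Y$. Hence G\"ortz's theorem does not extend from simplices to convex subsets of an apartment. If the set need not lie in an apartment, then $\Gr(2,n)$ suffices and $Y$ may be defined over the residue field.

All our examples rest on one observation. The quotient of two adjacent Pl\"ucker coordinates determines a ray in the building, and a lattice far out on this ray retains this function in the special fibre and contracts all other coordinates. Choosing $\Gamma$ thus amounts to posing a Schubert problem. The positive result uses Brion's theorem on multiplicity-free varieties \cite{bri} and generic initial ideals, following the method of \cite{cs} and \cite{chsw}. The last result uses von Staudt's ruler constructions, as do the universality theorems of Mn\"ev \cite{mn}, Lafforgue \cite{laf} and Vakil \cite{va}.

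\section{Mustafin degenerations and their charts}
Let $R$ be a discrete valuation ring with prime element $\pi$, fraction field $K$ and residue field $k$. Fix a $K$-vector space $V$ of dimension $n\geq 2$ and a non-empty set $\bd\subset\{1,\ldots,n-1\}$. Let $F$ be the variety of flags $(W_d)_{d\in\bd}$ in $V$ with $\dim W_d=d$, and put $N=\dim F$.

For a lattice $L\subset V$ the flag scheme $F(L)$ over $R$ has generic fibre $F$. It depends only on the homothety class of $L$, which is a vertex of the building. An apartment consists of the classes of the lattices spanned by multiples of the members of a fixed basis.

For a finite non-empty set $\Gamma$ of vertices, the {\em Mustafin degeneration} $M(\Gamma)$ is the schematic closure of the diagonal copy of $F$ in $\prod_{L\in\Gamma}F(L)$. It is integral, and it is flat and projective over $R$. Its special fibre $M(\Gamma)_k$ has pure dimension $N$. By a {\em component} we mean an irreducible component $Z$ of $M(\Gamma)_k$. Its {\em multiplicity} is the length of $\cO_{M(\Gamma),Z}/\pi$. An inclusion $\Gamma\subset\Gamma'$ gives a proper birational morphism $M(\Gamma')\to M(\Gamma)$.

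The set $\Gamma$ is {\em convex} if the lattices representing its elements are closed under intersection. The convex hull of $L_1,\ldots,L_s$ consists of the classes of the lattices $\bigcap\pi^{a_i}L_i$. It is finite, and it lies in every apartment containing the $L_i$.

Let $H_d$ be the Pl\"ucker line bundle on $F$ belonging to $d\in\bd$. Linear forms $\ell_1,\ldots,\ell_d$ on $V$ define a section $[\ell_1,\ldots,\ell_d]$ of $H_d$, whose value on a basis $w_1,\ldots,w_d$ of $W_d$ is $\det(\ell_a(w_b))$.

\begin{defi}
A Schubert ratio of level $d\in\bd$ is a rational function on $F$ of the form
\[\frac{[\ell_1,\ldots,\ell_{d-1},\ell_{d+1}]}{[\ell_1,\ldots,\ell_{d-1},\ell_d]}\]
with linearly independent $\ell_1,\ldots,\ell_{d+1}\in V^*$.
\end{defi}
A multiple of a Schubert ratio by an element of $K^\times$ is again a Schubert ratio.

Let $\ell=(\ell_1,\ldots,\ell_n)$ be a basis of $V^*$, and let $L_\ell$ be the lattice dual to its $R$-span. The big cell $U_\ell\subset F(L_\ell)$ is the open set where $[\ell_1,\ldots,\ell_d]$ is invertible for all $d\in\bd$. On $U_\ell$ we can write
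\[\ell_b|_{W_d}=\sum_{a\leq d}x^{(d)}_{ab}\,\ell_a|_{W_d}\qquad(b>d).\]
We call the functions $x^{(d)}_{ab}$ the {\em entries} of level $d$. They are Schubert ratios by Cramer's rule.

\begin{lem}
Fix $d\in\bd$. There are $N$ entries which identify $U_\ell$ with $\Aff^N_R$ and include all entries of level $d$. For those of any other level, the indices $a,b$ are either both $\leq d$ or both $>d$.
\end{lem}
{\bf Proof: }The entries of level $d$ parametrize $W_d$. Let $d'<d''$ be consecutive elements of $\bd$. If $W_{d''}$ is given, then $W_{d'}$ is freely parametrized by the $x^{(d')}_{ab}$ with $b\leq d''$. If $W_{d'}$ is given, then $W_{d''}$ is freely parametrized by the $x^{(d'')}_{ab}$ with $a>d'$. Use the first statement below $d$ and the second one above $d$.\hfill$\Box$

\medskip
For $d\in\bd$ put $c_a=a$ if $a\leq d$ and $c_a=a-1$ if $a>d$. For $s\geq1$ let $L(\ell,d,s)$ be the lattice belonging to the basis $(\pi^{sc_a}\ell_a)_a$.

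\begin{lem}
i) The identity of $F$ extends to a morphism from $U_\ell$ to the big cell of $F(L(\ell,d,s))$. On the special fibre this morphism is the function $x^{(d)}_{d,d+1}$ followed by a closed embedding of $\Aff^1_k$ into that cell.

ii) Let $\cO$ be a discrete valuation ring with fraction field $K(F)$ which dominates $R$, and let $g_1,\ldots,g_r\in\cO$ be Schubert ratios. There is a set $\Gamma_0$ of at most $r$ vertices such that for every finite $\Gamma\supset\Gamma_0$ the local ring of $M(\Gamma)$ at the centre of $\cO$ contains $g_1,\ldots,g_r$. If all linear forms defining the $g_i$ are multiples of members of one basis, then $\Gamma_0$ can be chosen in one apartment.
\end{lem}
{\bf Proof: }The entries for the new basis are the functions $\pi^{s(c_b-c_a)}x^{(d')}_{ab}$ with $a\leq d'<b$. The exponent is positive unless $(a,b)=(d,d+1)$. In that case it is zero and $d'=d$. This proves i).

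For ii), write $g_i=x^{(d)}_{d,d+1}$ for a suitable basis $\ell$. If $s$ is large, all entries for the new basis lie in $\cO$. The centre of $\cO$ on $F(L(\ell,d,s))$ then lies in the big cell, where $g_i$ is regular. Let $\Gamma_0$ consist of one such vertex for each $i$. In the situation of the last assertion, we complete the forms defining $g_i$ by members of the given basis.\hfill$\Box$

\section{Multiplicities}
We denote by $\delta(F)$ the largest of the intersection numbers $H_{d_1}\cdots H_{d_N}$ on $F$, where $d_1,\ldots,d_N\in\bd$. It is a positive integer.

\begin{thm}
Every component of every Mustafin degeneration of $F$ has multiplicity at most $\delta(F)$. If $k$ is infinite, this bound is attained for a set $\Gamma$ of at most $N$ vertices.
\end{thm}

We first record what this means for Grassmannians.

\begin{cor}
If $k$ is infinite, the largest multiplicity in a Mustafin degeneration of $\Gr(d,n)$ is
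\[(d(n-d))!\,\prod_{i=0}^{d-1}\frac{i!}{(n-d+i)!}.\]
For $d=2$ this is the Catalan number $\frac{1}{n-1}\binom{2n-4}{n-2}$.
\end{cor}
{\bf Proof of Corollary 3.2: }Here $\delta(F)$ is the Pl\"ucker degree, which is given by Schubert's formula, see \cite{fu}, 14.7.\hfill$\Box$

\medskip
{\bf Proof of Theorem 3.1: }For $L\in\Gamma$ and $d\in\bd$ let $H_{L,d}$ be the pull-back to $M(\Gamma)$ of the Pl\"ucker bundle on $F(L)$. These bundles are globally generated, and their tensor product is ample. Given a component $Z$, some product of $N$ of their first Chern classes therefore has degree at least $1$ on $Z$. This product has non-negative degree on all other components. By flatness, its degree on $M(\Gamma)_k$ equals its degree on $F$, which is at most $\delta(F)$. This proves the bound.

Now let $k$ be infinite, and choose $d_1,\ldots,d_N$ with $H_{d_1}\cdots H_{d_N}=\delta(F)$. Fix a lattice $L_0$ and put $F_0=F(L_0)_k$. For a basis $\ell^{(i)}$ of $L_0^*$ write
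\[g_i=x^{(d_i)}_{d_i,d_i+1}=\sigma_i/\tau_i\]
as in Definition 2.1. The zero sets of $\sigma_i$ and $\tau_i$ on $F_0$ are distinct prime divisors.

General translates of subvarieties of $F_0$ meet properly, in any characteristic \cite{kl}. Moreover $GL_n(k)$ is Zariski dense in $GL_n$, and its elements lift to $GL_n(R)$. We can therefore choose the bases so that the scheme $\sigma_1=\ldots=\sigma_N=0$ in $F_0$ is finite and no $\tau_i$ has a zero on it. Its length is $\delta(F)$.

Let $I\subset F_0\times\Aff^N_k$ be defined by the equations $\sigma_i=y_i\tau_i$. The projection $I\to\Aff^N_k$ is proper. Over a neighbourhood of the origin it is finite, and no $\tau_i$ vanishes there. Over this neighbourhood $I$ is the graph of $g=(g_1,\ldots,g_N)$, so it is smooth of dimension $N$ and the projection is flat. Thus the rational map $g:F_0\dashrightarrow\Aff^N_k$ has degree $\delta(F)$.

Let $\Gamma$ consist of the vertices $L(\ell^{(i)},d_i,1)$, and put $M'=M(\Gamma\cup\{L_0\})$. By Lemma 2.3 i), the morphism $M'\to F(L_0)$ is an isomorphism over $\bigcap U_{\ell^{(i)}}$. Hence $M'$ has a component $Z'$ birational to $F_0$. By the same lemma, $Z'\to M(\Gamma)$ is generically $g$ followed by an embedding of $\Aff^N_k$. So $Z'$ maps with degree $\delta(F)$ onto a component $Z$ of $M(\Gamma)$. The divisor of $\pi$ on $M'$ pushes forward to the divisor of $\pi$ on $M(\Gamma)$, see \cite{fu}, 1.4 and 20.1. Therefore $Z$ has multiplicity at least $\delta(F)$.\hfill$\Box$

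\section{Reduced, normal and Cohen-Macaulay degenerations}
We need two facts about the multihomogeneous coordinate ring $S$ of a product of projective spaces over an algebraically closed field.

First, let $P\subset S$ be the ideal of an irreducible subvariety all of whose multidegrees are $0$ or $1$. Then the multigraded generic initial ideal of $P$ is radical and has a Cohen-Macaulay quotient. This is Brion's theorem \cite{bri}; see \cite{ccc} for this formulation. Secondly, two Borel-fixed ideals of $S$ with the same multigraded Hilbert function are equal if one of them is radical \cite{cdg}.

It follows that every multigraded ideal $Q$ with the Hilbert function of $P$ has the same generic initial ideal as $P$. Hence $S/Q$ is reduced and Cohen-Macaulay.

\begin{thm}
The following conditions are equivalent:

a) $\bd\subset\{1,n-1\}$.

b) $M(\Gamma)_k$ is reduced for every $\Gamma$.

c) $M(\Gamma)_k$ is reduced for every convex $\Gamma$.

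\noindent They imply the following two conditions, and are equivalent to each of them if $k$ has more than two elements:

d) $M(\Gamma)$ is normal for every $\Gamma$.

e) $M(\Gamma)$ is Cohen-Macaulay for every $\Gamma$.
\end{thm}
{\bf Proof: }Assume a). Projective spaces are treated in \cite{chsw}, so let $n\geq3$ and $\bd=\{1,n-1\}$. Let $\Gamma$ have $s$ elements.

Over any field $E$, the flag variety is the hypersurface $\sum x_iy_i=0$ in $\PP^{n-1}\times\PP^{n-1}$. Let $P_E$ be the ideal of its diagonal image in $(\PP^{n-1}\times\PP^{n-1})^s$. The multidegrees of this image are numbers $H_1^aH_{n-1}^b$, hence $0$ or $1$. In degree $(a_1,b_1,\ldots,a_s,b_s)$ the quotient by $P_E$ is the part of $E[x,y]/(\sum x_iy_i)$ of bidegree $(\sum a_j,\sum b_j)$. So its Hilbert function does not depend on $E$.

The multihomogeneous coordinate ring of $M(\Gamma)$ in $(\PP^{n-1}_R\times\PP^{n-1}_R)^s$ is $R$-free in each degree. Over $K$ it is the quotient by $P_K$, up to a change of coordinates in each factor. Its reduction to $\overline k$ therefore has the Hilbert function of the quotient by $P_{\overline k}$. By the facts above, $M(\Gamma)_k$ is reduced and Cohen-Macaulay. Thus $M(\Gamma)$ is Cohen-Macaulay. It is regular in codimension one, since its generic fibre is smooth and its special fibre is reduced. Hence it is normal. So a) implies all the other conditions. Clearly b) implies c).

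\medskip
For the rest of the proof assume that $\bd$ contains some $d$ with $2\leq d\leq n-2$. Fix a basis $\ell$ of $V^*$, and write $e_1,e_2,e_3,e_4$ for $\ell_{d-1},\ell_d,\ell_{d+1},\ell_{d+2}$. For $\varphi,\psi$ in the span of these four forms put
\[\langle\varphi,\psi\rangle=\frac{[\ell_1,\ldots,\ell_{d-2},\varphi,\psi]}{[\ell_1,\ldots,\ell_d]}.\]
The $\langle e_i,e_j\rangle$ are the $2\times2$ minors of a matrix $(1_2\,|\,X)$, where $X=(x_{ij})$ is a $2\times2$ block of entries of level $d$. If $\varphi,\psi,\chi$ are linearly independent, then $\langle\varphi,\psi\rangle/\langle\varphi,\chi\rangle$ is a Schubert ratio. We complete the $x_{ij}$ by entries $t_5,\ldots,t_N$ to coordinates on $U_\ell$ as in Lemma 2.2.

\medskip
{\em Condition c) fails.} The functions
\[t_1=\frac{x_{12}}{\pi},\quad t_2=\frac{x_{21}}{\pi},\quad t_3=\frac{x_{11}-x_{12}+x_{21}-x_{22}}{\pi},\quad t_4=\frac{\det X}{x_{12}}\]
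are Schubert ratios, because
\[\pi t_3=\frac{\langle e_1-e_2,e_3-e_4\rangle}{\langle e_1-e_2,e_2\rangle}\quad\mbox{and}\quad t_4=-\frac{\langle e_4,e_3\rangle}{\langle e_4,e_2\rangle}.\]
We have $x_{22}=x_{11}-\pi(t_1-t_2+t_3)$. Hence $x_{11}$ generates $K(F)$ over $K(t_1,\ldots,t_N)$ and satisfies
\[x_{11}^2-\pi(t_1-t_2+t_3)\,x_{11}-\pi t_1(t_4+\pi t_2)=0.\]
In particular the $t_i$ are algebraically independent. The equation is an Eisenstein equation over $R[t]_{(\pi)}$. Thus $\cO=R[t]_{(\pi)}[x_{11}]$ is a discrete valuation ring with residue field $k(t_1,\ldots,t_N)$, and $\pi$ has order $2$ in it.

Apply Lemma 2.3 ii) to $t_1,\ldots,t_N$, and let $\Gamma$ be the convex hull of $\Gamma_0$. The local ring $A$ of $M(\Gamma)$ at the centre of $\cO$ contains all $t_i$. Its residue field therefore has transcendence degree $N$ over $k$, so the centre is the generic point of a component. If $M(\Gamma)_k$ were reduced, $A$ would be a discrete valuation ring with prime element $\pi$. This would force $A=\cO$, a contradiction.

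\medskip
{\em Conditions d) and e) fail.} Here we assume $|k|>2$ and choose $\lambda\in R$ with residue class $\overline\lambda\neq0,1$. Put
\[\alpha_1=e_1-e_3,\quad\alpha_2=e_2-e_4,\quad\beta_1=e_3,\quad\beta_2=e_4.\]
For $i,j\in\{1,2\}$ and $c\in\{1,\lambda\}$ let
\[g^c_{ij}=\frac{\langle\alpha_i+\beta_j,\ \alpha_i\rangle}{\langle\alpha_i+\beta_j,\ \alpha_{3-i}+c\beta_{3-j}\rangle}.\]
The numerator is $-\langle\alpha_i,\beta_j\rangle$. By the Pl\"ucker relation, the four numerators have exactly two common zeros on $\Gr(2,4)$, namely the points $X=0$ and $X=1_2$. The denominator takes the value $\pm1$ at $X=0$ and $\pm c$ at $X=1_2$, with signs independent of $c$.

Each of the functions $g^c_{ij},t_5,\ldots,t_N$ is the entry $x^{(d')}_{d',d'+1}$ for some level $d'$ and some basis $\ell'$ of $L_\ell^*$. For $g_{ij}^c$ we replace $e_1,\ldots,e_4$ by
\[\alpha_i+\beta_j,\quad\alpha_{3-i}+c\beta_{3-j},\quad\alpha_i,\quad\beta_{3-j}.\]
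For the $t_i$ we permute $\ell$, and by Lemma 2.2 we can do so without changing the set $\{\ell_1,\ldots,\ell_d\}$. Let $\Gamma$ consist of the resulting vertices $L(\ell',d',1)$. Put $M=M(\Gamma)$ and $M'=M(\Gamma\cup\{L_\ell\})$.

Let $\xi_1$ and $\xi_2$ be the generic points of the subspaces $X=0$ and $X=1_2$ in the special fibre of $U_\ell$. For each of our bases, $[\ell'_1,\ldots,\ell'_d]$ is non-zero at $\xi_1$ and $\xi_2$. Both points are generic in their fibres over $\Gr(d,n)$, so they lie in $U_{\ell'}$ by Lemma 2.2. By Lemma 2.3 i), $M'\to F(L_\ell)$ is an isomorphism near $\xi_1$ and $\xi_2$, and we regard them as points of $M'$. By the same lemma they have the same image $y\in M$. The functions $g_{ij}^c$ and $t_5,\ldots,t_N$ are regular at $y$. The former vanish there, and the latter have algebraically independent residues.

We claim that the fibre of $M'\to M$ over $y$ is $\{\xi_1,\xi_2\}$. Take a point of this fibre and a valuation ring of $K(F)$ dominating its local ring. Divide the six minors of $(1_2\,|\,X)$ by one of least valuation. Then the denominators of the $g_{ij}^c$ become integral, so the numerators lie in the maximal ideal. The point $X$ of $\Gr(2,4)$ therefore specializes to $0$ or to $1_2$. The $t_5,\ldots,t_N$ are integral with independent residues. Hence the centre on $F(L_\ell)$ is $\xi_1$ or $\xi_2$, which proves the claim.

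The proper birational morphism $M'\to M$ thus has a disconnected fibre. By Zariski's main theorem, $M$ is not normal.

The claim also shows that $M'\to M$ is finite over a neighbourhood of $y$. Let $A$ be the completed local ring of $M_k$ at $y$, and let $A_1,A_2$ be the completed local rings of $M'_k$ at $\xi_1,\xi_2$. The latter have dimension $4$ and are finite over $A$. The images $Z_1,Z_2$ of their spectra are closed and cover $\mathrm{Spec}\,A$.

Suppose that a non-maximal prime $\mathfrak p$ lies in $Z_1\cap Z_2$. The $g^\lambda_{ij}$ have only the closed point as a common zero in $\mathrm{Spec}\,A_1$, so one of them is not in $\mathfrak p$. Consider $u=g^1_{ij}/g^\lambda_{ij}$ in the fraction field of $A/\mathfrak p$. Choose a valuation ring of this field which dominates $A/\mathfrak p$. For $\nu=1,2$ we can extend it to the residue field of a prime $\mathfrak p_\nu\subset A_\nu$ above $\mathfrak p$, and the extension dominates $A_\nu/\mathfrak p_\nu$ by finiteness.

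Now $u$ is the quotient of two of the denominators above. This quotient is a unit with residue $1$ in $A_1$, and a unit with residue $\overline\lambda$ in $A_2$. So $u$ has both residues in our valuation ring, which is impossible.

Hence the punctured spectrum of $A$ is disconnected. A Noetherian local ring of depth at least $2$ has connected punctured spectrum \cite{ha}. So $A$ has dimension $4$ and depth at most $1$, and neither $M_k$ nor $M$ is Cohen-Macaulay.\hfill$\Box$

\section{Prescribed components}
We now let $n$ vary.

\begin{thm}
Let $m\geq1$, and let $Y$ be a geometrically integral variety over $k$.

i) For some $n$ there is a finite set $\Gamma_0$ of vertices with the following property. For every finite $\Gamma\supset\Gamma_0$, the degeneration $M(\Gamma)$ of $\Gr(2,n)$ has a component of multiplicity $m$ which is birational to the product of $Y$ with a projective space, and $M(\Gamma)$ is regular at its generic point.

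ii) If $Y$ is defined over the prime field of $k$, the same holds for $\Gr(3,n)$ with a set $\Gamma_0$ contained in one apartment.
\end{thm}

The following consequence contrasts with the theorems of Mustafin and G\"ortz.

\begin{cor}
For every $m\geq2$ there are an integer $n$ and a convex set $\Gamma$ in one apartment such that the degeneration $M(\Gamma)$ of $\Gr(3,n)$ has a component of multiplicity $m$ which is not unirational. No proper flat model of $\Gr(3,n)$ over $R$ dominating $M(\Gamma)$ has reduced special fibre.
\end{cor}
{\bf Proof of Corollary 5.2: }Apply ii) to an elliptic curve, and take the convex hull of $\Gamma_0$. The local ring of the component is a discrete valuation ring. Hence it is also a local ring of every proper flat model dominating $M(\Gamma)$.\hfill$\Box$

\medskip
The theorem will follow from the next criterion.

\begin{lem}
Let $t_1,\ldots,t_N$ be Schubert ratios which generate $K(F)$ over $K$. Let $z_1,\ldots,z_r$ be part of a basis of the group of Laurent monomials in the $t_i$. Let $f\in R[z_1,\ldots,z_r]$ have irreducible reduction $\overline f$, and assume that $\overline f$ is not a multiple of a variable. Put $B=R[t^{\pm1}]_{(\pi,f)}$. Suppose that a Schubert ratio $h\in B$ satisfies
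\[h\equiv\varepsilon f^m \pmod{\pi^2B}\quad\mbox{with }\varepsilon\in B^\times.\]
Then there is a finite set $\Gamma_0$ such that every $M(\Gamma)$ with $\Gamma\supset\Gamma_0$ has a component of multiplicity $m$ birational to $\{\overline f=0\}\times\PP^{N-r+1}$, and is regular at its generic point. If all forms defining $h$ and the $t_i$ are multiples of members of one basis, then $\Gamma_0$ can be chosen in one apartment.
\end{lem}
{\bf Proof: }The ring $B$ is regular of dimension $2$ with parameters $\pi$ and $f$. Its residue field $\kappa$ is the function field of $\{\overline f=0\}\times\PP^{N-r}$. Put $y=f^m/\pi$. Then
\[B[y]\cong B[T]/(\pi T-f^m)\quad\mbox{and}\quad B[y]/(\pi,f)\cong\kappa[T].\]
Let $\cO$ be the localization of $B[y]$ at $(\pi,f)$. In $\cO$ the element $y$ is a unit and $\pi=f^m/y$. So $\cO$ is a discrete valuation ring with prime element $f$ and residue field $\kappa(T)$, and $\pi$ has order $m$ in it.

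By assumption $B[h/\pi]=B[y]$. Hence $\cO$ is a localization of $R[t_1,\ldots,t_N,h/\pi]$. Apply Lemma 2.3 ii) to these $N+1$ generators. The local ring of $M(\Gamma)$ at the centre of $\cO$ contains them and is dominated by $\cO$. So it is equal to $\cO$, and all assertions follow.\hfill$\Box$

\medskip
{\bf Proof of Theorem 5.1: }Since $Y$ is geometrically integral, it is birational to an irreducible hypersurface $\overline f=0$ in some $\Aff^r_k$. After a translation we may assume that this is not a coordinate hyperplane. Put $\Lambda=R$ in case i) and $\Lambda=\Z$ in case ii). We can choose $\overline f$ so that it lifts to some $f\in\Lambda[z_1,\ldots,z_r]$.

We first recall how to compute $f^m$ with a ruler. Work in the affine plane over $\Lambda[z,z']$, where $z'_1,\ldots,z'_r$ are further variables. Start from the points $(0,0)$, $(1,1)$ and $(z_i,z_i')$. In case i) we also allow all points $(c,c)$ with $c\in R$. Suppose that $a,b,c$ occur as coordinates of points already obtained. By intersecting two lines we get the following points:
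\begin{itemize}
\item $(a,a)$, from the diagonal and a horizontal or vertical line;
\item $(a,b)$, from the vertical line through $(a,a)$ and the horizontal line through $(b,b)$;
\item $(b,ab+c)$, from the line through $(0,c)$ with direction $(1,a)$ and the vertical line through $(b,b)$;
\item $(-1,0)$, from the line through $(0,1)$ with direction $(1,1)$ and the horizontal line through $(0,0)$.
\end{itemize}
In each step the two directions have determinant $\pm1$. Finitely many steps lead to the point $(f^m,f^m)$. We fix such a sequence of steps and imitate it modulo $\pi^2$ with the columns of a generic matrix. The number of steps determines $n$.

\medskip
i) Let $F=\Gr(2,n)$. Write its generic point as a $2\times n$ matrix with columns $p_1,\ldots,p_n$, where $p_1,p_2$ are the unit vectors. The column $p_j$ belongs to the form $\ell_j$, and linear combinations of columns belong to linear combinations of the forms.

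Write $p_{2+i}=(z_i,z_i')$ for $i\leq r$. These entries are the first of our functions $t$. Each further column will contribute two more. Let $B_j$ be the ring formed as in Lemma 5.3 from the functions contributed by the first $j$ columns. We show by induction that these functions generate the field of entries of the first $j$ columns, that $p_j\in B_j^2$, and that $p_j$ is congruent modulo $\pi^2$ to the corresponding point of the ruler construction.

Consider the step belonging to $p_j$. Modulo $\pi^2$, its two lines pass through points $q_1,q_2$ and have directions $v_1,v_2$, all of which are $R$-linear combinations of earlier columns. The determinant $\det(v_1,v_2)$ is a unit in $B_{j-1}$. Put
\[t_{j\nu}=\pi^{-2}\,\frac{\det(v_\nu,\,p_j-q_\nu)}{\det(v_\nu,\,v_{3-\nu})}\qquad(\nu=1,2).\]
The three linear forms involved are independent, so these are Schubert ratios. The pair $(\pi^2t_{j1},\pi^2t_{j2})$ arises from $p_j$ by an affine transformation which is invertible over $B_{j-1}$. Hence $t_{j1},t_{j2}$ generate the same field over the earlier columns as the entries of $p_j$, and $p_j\in B_j^2$. Modulo $\pi^2$, the point $p_j$ lies on both lines. This completes the induction.

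The first entry $h$ of $p_n$ is now congruent to $f^m$ modulo $\pi^2$, and Lemma 5.3 applies.

\medskip
ii) Let $F=\Gr(3,n)$. Write its generic point as a $3\times n$ matrix with columns $p_j$, the first three being the unit vectors. This time we use only constant multiples of the Schubert ratios $\det(p_a,p_b,p_j)/\det(p_a,p_b,p_q)$, so that $\Gamma_0$ will lie in one apartment.

The entries of $p_4,\ldots,p_{4+r}$ are the first of our functions $t$. Divide each row by its entry in $p_4$. This does not change the ratios above. Afterwards $p_1,\ldots,p_{4+r}$ are, up to factors which are Laurent monomials in the $t$, the vectors
\[(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,1,1),\quad(z_i,z_i',1).\]
Here $z_i$ and $z_i'$ are Laurent monomials. The first entry of $p_{4+i}$ occurs in $z_i$ with exponent one and in no other $z_{i'}$. So the $z_i$ are part of a basis of the group of monomials.

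We perform the ruler construction in the projective plane. The horizontal and vertical directions are the points $p_1$ and $p_2$. Whenever a direction $(1,a)$ is needed, we insert a step which constructs $(1:a:0)$. It intersects the line at infinity with the line through $(0,0)$ and $(1,a)$. Now every step intersects two lines, each of which joins two earlier points. Modulo any prime ideal, the two points on a line stay distinct, and so do the two lines.

Define $B_j$ as before. We show by induction that $p_j\in B_j^3$ is congruent modulo $\pi^2$ to a unit multiple of the corresponding point of the construction. Let the two lines of the step belonging to $p_j$ be given by the index pairs $(a_1,b_1)$ and $(a_2,b_2)$. Over the residue field of $B_{j-1}$, one of the three coordinate lines misses their intersection. Let $a_3,b_3\in\{1,2,3\}$ be its indices. For $\nu=1,2,3$ choose $q_\nu\in\{1,2,3\}$ such that $\det(p_{a_\nu},p_{b_\nu},p_{q_\nu})$ is a unit in $B_{j-1}$. Then the linear forms
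\[\phi_\nu(p)=\frac{\det(p_{a_\nu},p_{b_\nu},p)}{\det(p_{a_\nu},p_{b_\nu},p_{q_\nu})}\]
are a basis of the dual of $B_{j-1}^3$. We put
\[t_{j1}=\pi^{-2}\phi_1(p_j),\quad t_{j2}=\pi^{-2}\phi_2(p_j),\quad t_{j3}=\phi_3(p_j).\]
These Schubert ratios generate the same field over the earlier columns as the entries of $p_j$, and $p_j\in B_j^3$. Modulo $\pi^2$ we have $\phi_1(p_j)\equiv\phi_2(p_j)\equiv0$, while $\phi_3(p_j)$ is a unit. This completes the induction.

The last column is congruent to a unit multiple of $(f^m,f^m,1)$. Hence
\[h=\frac{\det(p_n,p_2,p_3)}{\det(p_n,p_2,p_1)}\]
lies in $B_n$ and is congruent to a unit multiple of $f^m$ modulo $\pi^2$. Lemma 5.3 finishes the proof.\hfill$\Box$

\end{document}
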